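# Boundary values on Euclidean balls with uncountably many solutions for the minimal surface system

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how badly uniqueness can fail in the Dirichlet problem for minimal graphs of dimension $n$ and codimension $m$ over the unit ball. For all $n\ge3$ and $m\ge2$, we find real analytic boundary values with a continuum of analytic solutions. For all $n,m\ge2$, which is the optimal range, we find Lipschitz boundary values with uncountably many pairwise non-congruent solutions. For $n=4$, we show that a continuum of analytic solutions can share its boundary values with a singular Lipschitz solution.

## 1. Introduction

A minimal graph of codimension one is determined by its boundary values, but a minimal graph of higher codimension need not be. We consider the **Dirichlet problem** on the unit ball $\mathbb D^n$:

*Given $f:S^{n-1}\to\mathbb R^m$, describe the Lipschitz maps $u:\overline{\mathbb D}{}^n\to\mathbb R^m$ which equal $f$ on $S^{n-1}$ and solve weakly*
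$$\partial_i(\sqrt g\,g^{ij})=0,\qquad \partial_i(\sqrt g\,g^{ij}\partial_ju)=0,\tag{1.1}$$
*where $g_{ij}=\delta_{ij}+\partial_iu\cdot\partial_ju$, $(g^{ij})=(g_{ij})^{-1}$ and $g=\det(g_{ij})$.*

If $n=1$ or $m=1$, there is at most one solution. For $n,m\ge2$ the following is known; see the survey [Zh].

- Lawson and Osserman [LO] found analytic boundary values with at least three solutions when $n=2$. They also found Lipschitz solutions that are not $C^1$ when $n=4$, $m=3$.
- Xu, Yang and Zhang [XYZ] found boundary values with an infinite sequence of analytic solutions and a conical Lipschitz solution. Their examples have $n=4$ and $m\ge5$, or $n=6$ and $m$ large.
- Nie and Zhang [NZ] proved that the cones in these examples are unstable.

The sequence in [XYZ] comes from a spiral point of an ordinary differential equation, which is present only for $n=4,6$. We know of no earlier example with infinitely many solutions in another dimension or in codimension two, and of none with uncountably many.

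**Theorem A.** *Let $n\ge3$ and $m\ge2$. There is a real analytic $f:S^{n-1}\to\mathbb R^m$ for which the Dirichlet problem has a continuum of solutions, all analytic on the closed ball. They form a closed manifold of positive dimension.*

The solutions in Theorem A are rotations of each other. The next result has no such feature, and it includes $n=2$.

**Theorem B.** *Let $n\ge2$ and $m\ge2$. There is a Lipschitz $f:S^{n-1}\to\mathbb R^m$, smooth away from an equator, for which the Dirichlet problem has $2^{\aleph_0}$ solutions with pairwise non-congruent graphs. They are analytic in $\mathbb D^n$ and have a common Lipschitz bound.*

Thus some Lipschitz boundary value has infinitely many solutions if and only if $n,m\ge2$. We also strengthen the coexistence of smooth and singular solutions found in [XYZ].

**Theorem C.** *Let $n=4$ and $m\ge22$. There is a polynomial $f:S^3\to\mathbb R^m$ for which the Dirichlet problem has, at the same time,*

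1. *a three-dimensional closed manifold of analytic solutions;*
2. *an infinite sequence of further analytic solutions;*
3. *a Lipschitz solution that is not $C^1$ at the origin.*

For Theorems A and B we construct two minimal graphs over a half-plane with the same boundary values, one of them unstable. We then attach small copies of them along parallels of the sphere. One unstable copy leads to symmetry breaking and to Theorem A. Infinitely many copies, with a free choice at each, give Theorem B. For Theorem C we couple two of the equations of [XYZ] and break the symmetry along a path of boundary values, each of which has a singular solution.

Several of these ideas have precedents.

- Symmetric boundaries spanning continua of non-graphical minimal surfaces are due to Morgan [Mg] and Gulliver–Hildebrandt [GH].
- Detecting symmetry breaking by a jump of the Morse index is classical [SW, BPS].
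- Making infinitely many independent choices along a boundary is the Lévy–Courant construction [Co]. It rests on the bridge principle [SmN, Wh], which Dimler [Di] has applied to singular minimal graphs. Here the domain must stay a round ball, so we use a different gluing.
- The reduced equation and its spiral come from [XYZ], and its interpretation by geodesics from [NZ].

Two natural statements are not proved here. The first is Theorem A for $n=2$, which would give an analytic Jordan curve bounding infinitely many minimal disks. The second is Theorem C for all $n\ge4$, $m\ge3$.

## 2. Jacobi fields and boundary layers

### 2.1. Preliminaries on the second variation

Fix $\alpha\in(0,1)$. A $C^2$ map solves (1.1) exactly when
$$\mathcal M(u):=g^{ij}u_{ij}=0 .$$
Write the area as $\mathcal A(u)=\int\mathcal F(Du)$, with $\mathcal F(Du)=\sqrt g$. Its Euler–Lagrange operator is $\sqrt g\,(I+Du\,Du^T)^{-1}\mathcal M(u)$. Solutions of class $C^1$ are analytic, and $C^{2,\alpha}$ solutions with analytic boundary values are analytic up to the boundary [Mo].

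A *Jacobi field* of a solution $u$ is an element of the kernel of the linearization
$$L_uw=g^{ij}w_{ij}+B_u\cdot Dw,\qquad |B_u|\le C|D^2u| .$$
Equivalently, it is a weak solution for the bilinear form
$$Q_u(w,w')=\int\mathcal F''(Du)(Dw,Dw').$$
This form satisfies the Legendre–Hadamard condition, and hence Gårding's inequality. Put $Q_u(w)=Q_u(w,w)$. If $w$ vanishes on the boundary and $\nu$ is the normal part of $(0,w)$, then
$$Q_u(w)=\int_{\operatorname{graph}u}|\nabla^\perp\nu|^2-|\mathrm{II}^\nu|^2=\int_{\operatorname{graph}u}|\nabla\nu|^2-2|\mathrm{II}^\nu|^2.\tag{2.1}$$
Here $\mathrm{II}$ is the second fundamental form and $\nabla\nu$ is the Euclidean derivative. For a scalar function $\chi$,
$$Q_u(\chi w)=Q_u(w,\chi^2w)+\int\mathcal F''(Du)(w\otimes D\chi,w\otimes D\chi).\tag{2.2}$$

Let $G$ be a compact group acting orthogonally on $\mathbb R^n$ and $\mathbb R^m$. It acts on maps by $(\gamma w)(x)=\gamma w(\gamma^{-1}x)$. An equivariant solution on a ball is *$G$-nondegenerate* if it has no nonzero equivariant Jacobi field with zero boundary values.

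For a closed subgroup $K\subset G$, let $\mathcal W=\mathcal W(K,G)$ be the class of $K$-equivariant maps with zero boundary values and zero $G$-average. If $u$ is $G$-equivariant, then $\mathcal W$ is $Q_u$-orthogonal to the $G$-equivariant maps.

In the next lemma, $\mathcal W$ may also be the class of all maps with zero boundary values. Part (a) is the usual argument from the Morse index theorem [Sm].

**Lemma 2.1.** *Let $u$ be a solution with bounded gradient, $G$-equivariant if a group is present.*

(a) *Let $\Omega\subsetneq\Omega'$ be concentric balls or parallel half-planes in its domain. Suppose $\mathcal W$ contains a nonzero Jacobi field of finite energy on $\Omega$, and the index of $Q_u$ on $\mathcal W$ over $\Omega$ is finite. Then the index over $\Omega'$ is strictly larger.*

(b) *Let the domain be $\mathbb R^n$ or a half-plane. Suppose $Q_u(w)\ge c\int|Dw|^2$, with $c>0$, for all compactly supported $w\in\mathcal W$ that vanish on a fixed ball. Then $Q_u$ has finite index on $\mathcal W$.*

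*Proof.* (a) Let $N$ be a maximal negative subspace over $\Omega$, and extend the Jacobi field $w$ by zero. If $N$ stays maximal over $\Omega'$, then $Q_u\ge0$ on its $Q_u$-orthogonal complement. This complement contains $w$, and $Q_u(w)=0$. So $w$ is a Jacobi field on $\Omega'$. It is analytic and vanishes on an open set, a contradiction.

(b) Apply (2.2) to radial cutoffs with $\chi_1^2+\chi_2^2=1$. Together with Gårding's inequality, this gives
$$Q_u(w)\ge c'\int|Dw|^2-C\int_{|x|\le R_0}|w|^2 .$$
Rellich's theorem finishes the proof. ∎

### 2.2. A criterion for symmetry breaking

Let $E$ be a finite-dimensional space of $G$-equivariant polynomial maps on which restriction to $S^{n-1}$ is injective. Put
$$\mathcal X^G=E\oplus\{w\in C^{2,\alpha}(\overline{\mathbb D}{}^n): w\text{ is $G$-equivariant},\ w|_{S^{n-1}}=0\}.$$
The space $E$ will be used to remove equivariant Jacobi fields.

**Proposition 2.2.** *Let $G$ be connected, and let $u_s$, $0\le s\le1$, be a continuous path of $G$-equivariant solutions in $C^{2,\alpha}(\overline{\mathbb D}{}^n)$. Assume that*

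(a) *$Q_{u_s}$ is nondegenerate on $\mathcal X^G$ for every $s$;*

(b) *$Q_{u_0}$ is nondegenerate on $\mathcal W$, and $Q_{u_1}$ has larger index on $\mathcal W$ than $Q_{u_0}$.*

*Then, for some $s$ and some $e\in E$, there is a $C^{2,\alpha}$ solution with the boundary values of $u_s+e$ which is $K$-equivariant but not $G$-equivariant. Its $G$-orbit is a closed manifold of positive dimension, consisting of solutions with the same boundary values.*

*Proof.* On $\mathcal X=\mathcal X^G\oplus(\mathcal W\cap C^{2,\alpha})$ consider
$$\mathcal A_s(w)=\mathcal A(u_s+w)-\mathcal A'(u_s)w .$$
The origin is a critical point. Every critical point $w$ gives a solution $u_s+w$, because the linear term vanishes on maps with zero boundary values.

Let $Z_0$ be the span of the $K$-equivariant Dirichlet eigenfunctions of the Laplacian up to a large eigenvalue. Let $\mathcal Y$ be its $L^2$-orthogonal complement among the elements of $\mathcal X$ with zero boundary values. By Gårding's inequality, all $Q_{u_s}$ are coercive on $\mathcal Y$.

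Schauder theory and the implicit function theorem solve the $\mathcal Y$-component of the critical point equation. This gives functions $\phi_s$ near the origin of the finite-dimensional space $Z_0\oplus E$, continuous in $s$ in the $C^2$ topology. Their critical points correspond to the small critical points of $\mathcal A_s$. The Hessian of $\phi_s$ at $0$ has the index and nullity of $Q_{u_s}$ on $\mathcal X$.

By (a), the index on $\mathcal X^G$ is constant. By (b), the origin is therefore a nondegenerate critical point of $\phi_0$, of some index $k$, and has index greater than $k$ for $\phi_1$.

Suppose the origin were an isolated critical point, uniformly in $s$. Its critical groups would then be independent of $s$. But the $k$-th group is nonzero for $\phi_0$, and it vanishes for $\phi_1$ by the shifting theorem; see [Ch, §I.5] for both facts. Hence there are $s_j\to s_*$ and critical points $0\ne w_j\to0$ of $\mathcal A_{s_j}$.

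By (a) and the implicit function theorem, $0$ is the only small critical point in $\mathcal X^G$. So $w_j$ is not $G$-equivariant for large $j$. Its boundary values are $G$-equivariant and $G$ is connected, which gives the last assertion. ∎

### 2.3. Solutions over a half-plane

Let $\mathbb H=\{\xi\in\mathbb R^2:\xi_2>0\}$. Denote by $C^{k,\alpha}_\beta$ the scale-invariant weighted Hölder space on $\overline{\mathbb H}$ in which $|D^jw|\le C(1+|\xi|)^{\beta-j}$.

A solution $v:\overline{\mathbb H}\to\mathbb R^2$ is *admissible with slope $\tau\in\mathbb R^2$* if
$$v=\tau\xi_2+\tilde v,\qquad \tilde v\in C^{2,\alpha}_{-1/2}.$$
It is *nondegenerate* if it has no nonzero bounded Jacobi field with zero boundary values. It is *unstable* if $Q_v(\psi)<0$ for some $\psi\in C_c^\infty(\mathbb H;\mathbb R^2)$.

**Proposition 2.3.** *There are $b\in C_c^\infty(\mathbb R;\mathbb R^2)$ and $\eta,C_0>0$ with the following property. For each $|\tau|\le\eta$ there are two distinct nondegenerate admissible solutions $v^0_\tau$, $v^1_\tau$ with slope $\tau$, boundary values $b$, and gradients bounded by $C_0$. Moreover, $v^0_0$ is unstable.*

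The proof is in §4.1.

### 2.4. Attaching a layer to the ball

Write $x=(z,y)\in\mathbb R^{n-1}\times\mathbb R$, with $n\ge2$. Let $O(n-1)$ act on $z$, and trivially on the target $\mathbb R^2$. Let $\mathcal O_a\subset S^{n-1}$ be the parallel of latitude $a\in(-\pi/2,\pi/2)$.

Near $\mathcal O_a$, invariant maps are functions of
$$\xi_1=\text{latitude}-a,\qquad \xi_2=1-|x| .$$
Fix a cutoff $\chi(\xi)$, supported in this neighbourhood and equal to $1$ near $\xi=0$. Put $\varrho=\operatorname{dist}(\cdot,\mathcal O_a)+\varepsilon$.

**Proposition 2.4.** *Let $u\in C^{2,\alpha}(\overline{\mathbb D}{}^n;\mathbb R^2)$ be an invariant, $O(n-1)$-nondegenerate solution whose boundary values vanish near $\mathcal O_a$. Let $v$ be a nondegenerate admissible solution with slope $\tau=\partial_{\xi_2}u(0)$ and compactly supported boundary values. For all small $\varepsilon>0$ there is an invariant, $O(n-1)$-nondegenerate $C^{2,\alpha}$ solution*
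$$u_\varepsilon=u+\chi\,\varepsilon\tilde v(\xi/\varepsilon)+w_\varepsilon$$
*such that $w_\varepsilon=0$ on $S^{n-1}$ and*
$$|w_\varepsilon|+\varrho|Dw_\varepsilon|+\varrho^2|D^2w_\varepsilon|\le C\varepsilon^{3/2}.$$

The proof is in §4.2. We will use the following consequences as $\varepsilon\to0$:

- $u_\varepsilon\to u$ uniformly, and in $C^2$ away from $\mathcal O_a$;
- $\varepsilon^{-1}u_\varepsilon(\varepsilon\xi)\to v$ locally in $C^2$;
- $\sup|Du_\varepsilon|\le\max\{\sup|Du|,\sup|Dv|\}+o(1)$.

For the last one, treat the regions $|\xi|\le\sqrt\varepsilon$ and $|\xi|\ge\sqrt\varepsilon$ separately.

## 3. On Dirichlet problems with uncountably many solutions

A solution remains a solution after an isometric inclusion of the target. It therefore suffices to treat the smallest $m$ in each theorem.

### 3.1. Analytic boundary values

*Proof of Theorem A.* Let $G=SO(n-1)$, which is connected, and let $K$ be trivial. Apply Proposition 2.4 with $u=0$, $a=0$ and $v=v^0_0$.

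Choose $\psi\in C_c^\infty(\mathbb H;\mathbb R^2)$ with $Q_v(\psi)<0$. The map $w=z_1\psi(\xi/\varepsilon)$ belongs to $\mathcal W$. Its derivatives along the orbits are bounded, and its support has volume $O(\varepsilon^2)$. Hence
$$Q_{u_\varepsilon}(w)\longrightarrow Q_v(\psi)\int_{S^{n-2}}z_1^2<0 .$$
Fix $\varepsilon$ with $Q_{u_\varepsilon}(w)<0$. For $R<1$ put $u^R(x)=R^{-1}u_\varepsilon(Rx)$, which is analytic on the closed unit ball.

The form $Q_{u^R}$ is positive definite on $\mathcal W$ for small $R$, and has a negative direction for $R$ near $1$. Let $R_*$ be the first radius at which it is not positive definite. Then $\mathcal W$ contains a nonzero Jacobi field of $u^{R_*}$. By Lemma 2.1(a), the index on $\mathcal W$ is positive for $R>R_*$.

It remains to deal with invariant Jacobi fields. Let $Z$ be the space of those of $u^{R_*}$ with zero boundary values, and write $Q=Q_{u^{R_*}}$.

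Suppose $\phi\in Z$ satisfies $Q(\phi,e)=0$ for all invariant polynomial maps $e$. By averaging and density, this holds for all smooth $e$. The extension of $\phi$ by zero is then a Jacobi field on a larger ball, so $\phi=0$.

We can therefore choose a space $E$ of invariant polynomial maps such that $Q:Z\times E\to\mathbb R$ is a perfect pairing. No nonzero element of $E$ vanishes on the sphere, since it would pair trivially with $Z$.

With this choice, $Q$ is nondegenerate on $\mathcal X^G$. Indeed, let $w+e$ lie in its kernel, where $w$ has zero boundary values and $e\in E$. Pairing with $Z$ gives $e=0$. Then $w\in Z$, and pairing with $E$ gives $w=0$.

Nondegeneracy persists for $R$ near $R_*$. So Proposition 2.2 applies to $u^R$ on a short interval around $R_*$. The resulting boundary values, those of $u^R+e$, are analytic. ∎

### 3.2. Lipschitz boundary values

*Proof of Theorem B.* Let $a_j=2^{-j}$, and take $b,\eta,C_0$ from Proposition 2.3. We choose numbers $\varepsilon_j$ inductively and put
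$$f_k=\sum_{j=1}^k\varepsilon_j\,b\Big(\frac{\text{latitude}-a_j}{\varepsilon_j}\Big).$$
The $j$-th term will be supported within $a_j/8$ of the latitude $a_j$.

At stage $k$ we construct $2^k$ distinct invariant, $O(n-1)$-nondegenerate solutions $u_\sigma$, $\sigma\in\{0,1\}^k$, with boundary values $f_k$. They will satisfy:

1. $|Du_\sigma|<\eta$ on the compact set $\mathcal O_0\cup\bigcup_{j>k}\mathcal O_{a_j}$.
2. $|Du_\sigma|<C_0+1$ on $\overline{\mathbb D}{}^n$.
3. If $\sigma'$ is $\sigma$ with its last entry removed, then
$$\|u_\sigma-u_{\sigma'}\|_{C^0(\overline{\mathbb D}{}^n)}+\|u_\sigma-u_{\sigma'}\|_{C^2(|x|\le1-1/k)}\le4^{-k}\delta_{k-1}.$$

Here $\delta_0=1$, and $\delta_k$ is the minimum of $\delta_{k-1}$ and the $C^0$ distances between distinct solutions of stage $k$.

Start with $u_\emptyset=0$. Given stage $k-1$, property 1 shows that each $u_{\sigma'}$ has a slope $\tau$ along $\mathcal O_{a_k}$ with $|\tau|<\eta$. Apply Proposition 2.4 to $u_{\sigma'}$ twice, with $v^0_\tau$ and with $v^1_\tau$. Use the same $\varepsilon_k$ for all $\sigma'$.

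All the new solutions have boundary values $f_k$. By the consequences listed in §2.4, they are distinct and satisfy properties 1–3 once $\varepsilon_k$ is small.

For $\sigma\in\{0,1\}^{\mathbb N}$, the maps $u_{\sigma|k}$ converge uniformly, and locally in $C^2$ in $\mathbb D^n$. The limit $u_\sigma$ is a solution with Lipschitz constant at most $C_0+1$ and boundary values $f=\lim f_k$. Since $\|u_\sigma-u_{\sigma|k}\|_{C^0}\le\delta_k/3$, different sequences give different solutions. The map $f$ is Lipschitz, and is smooth away from $\mathcal O_0$.

Finally, we show that each congruence class contains only finitely many of these graphs. A congruence between two of them belongs to the compact group $\mathcal G$ of isometries preserving the graph of $f$. It suffices to show that the elements of $\mathcal G$ near the identity fix every one of our graphs.

The map $f$ vanishes on the southern hemisphere. An element near the identity sends a small cap around the south pole into that hemisphere. So it preserves $\mathbb R^n\times\{0\}$ and the origin, and has the form $(R_1,R_2)\in O(n)\times O(m)$ with $f\circ R_1=R_2f$.

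The open southern hemisphere is a component of the interior of $\{f=0\}$, so $R_1$ preserves it. Thus $R_1\in O(n-1)$ and $R_2f=f$. By the maximum principle, $u_\sigma$ takes values in the span of the values of $f$. Hence $(R_1,R_2)$ fixes its graph. ∎

### 3.3. Coexistence with a singular solution

Let $G=U(2)$. It acts on $\mathbb R^4=\mathbb C^2$, and on $S^2$ through the Hopf map. Let $V_l\cong\mathbb R^{2l+1}$ be the space of spherical harmonics of degree $l$ on $S^2$. Our target is $V_2\oplus V_8\cong\mathbb R^{22}$.

Let $h_1:S^3\to V_2$ and $h_2:S^3\to V_8$ send a point to the unit zonal harmonic centred at its Hopf image. In the terminology of [XYZ], these are the standard LOMSEs of types $(3,2,4)$ and $(3,2,16)$. Their nonzero singular values have squares
$$a_1=12,\qquad a_2=144 .$$

The $G$-equivariant maps are
$$u=\rho_1(r)h_1(x/r)+\rho_2(r)h_2(x/r),\qquad r=|x|.$$
The area of such a map is a constant multiple of $\int W\sqrt{1+|\rho'|^2}\,dr$, where $W=r(r^2+a_1\rho_1^2+a_2\rho_2^2)$. By symmetric criticality, $u$ is a solution exactly when
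$$\frac{\rho_j''}{1+|\rho'|^2}+\frac{\rho_j'}r+\frac{2(r\rho_j'-a_j\rho_j)}{r^2+a_1\rho_1^2+a_2\rho_2^2}=0,\qquad j=1,2.\tag{3.1}$$

In the variables $t=\log r$, $\varphi=\rho/r$ and $\psi=\varphi_t$, this is an autonomous system on $\mathbb R^4$. Its equilibria with $\varphi_1,\varphi_2\ge0$ are the origin $O$ and two points $P_1,P_2$. At $P_j$ we have $\varphi_j^2=2-3/a_j$, and all other coordinates vanish.

The point $P_j$ represents a minimal cone $\mathcal C_j$. Write the round metric of $S^3$ as $g_h+g_v$, horizontal and vertical for the Hopf fibration. With $R$ the distance to the vertex, the metric of $\mathcal C_j$ is
$$dR^2+R^2\Big(\frac{2a_j}3\,g_h+\frac{a_j}{3(a_j-1)}\,g_v\Big).\tag{3.2}$$
Linearizing (3.1) at $P_j$ in the variable $\varphi_j$ gives exponents $\mu$ with
$$\mu^2+4\mu+6-9/a_j=0.\tag{3.3}$$

By [XYZ, Proposition 3.4 and Theorem 3.5], the plane $\varphi_2=\psi_2=0$ contains an orbit $\gamma$ from $O$ to $P_1$. It represents an entire analytic minimal graph $M\subset\mathbb R^4\times V_2$ asymptotic to $\mathcal C_1$.

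**Proposition 3.1.** *Equation (3.1) has a solution $U$ on $(0,\infty)$ whose orbit runs from $P_1$ to $P_2$. For every $\Lambda\ge1$ there is a family $U_s$, $0\le s\le1$, of solutions on the punctured unit ball, with the following properties.*

(a) *$U_0$ is the cone $\mathcal C_1$, each $U_s$ with $s>0$ is a rescaling of $U$, and $U_1(x)=\Lambda^{-1}U(\Lambda x)$.*

(b) *For each large integer $i$ there is a continuous path $s\mapsto u^i_s$ in $C^{2,\alpha}(\overline{\mathbb D}{}^4)$ of $G$-equivariant, $G$-nondegenerate solutions with the boundary values of $U_s$.*

(c) *For fixed $s$, the maps $u^i_s$ are distinct, and they converge to $U_s$ smoothly away from the origin.*

(d) *The graph of $u^i_0$ is a rescaling of $M\cap\{r\le r_i\}$, where $r_i\to\infty$.*

The proof is in §4.3.

Let $K\subset U(2)$ be generated by the scalars and the binary icosahedral group. The smallest nontrivial irreducible representation of $SU(2)$ with a vector fixed by the binary icosahedral group has spin $6$. Thus the elements of $\mathcal W=\mathcal W(K,G)$ involve only spins at least $6$.

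**Lemma 3.2.** *The index of $M$ on $\mathcal W$ is finite. The index of $\mathcal C_2$ on the elements of $\mathcal W$ with compact support away from the vertex is infinite.*

*Proof.* Along $M$, variations in $V_8$ decouple and contribute their Dirichlet integral. So consider normal fields $\nu$ with values in $\mathbb R^4\oplus V_2$. This space involves spins at most $2$. The Cartesian components of $\nu$ therefore involve only spins at least $4$, that is, spherical harmonics on $S^3$ of degree at least $8$.

The link of $\mathcal C_1$ has metric $8g_h+\frac4{11}g_v$. On these components its Laplacian has eigenvalues at least $8\cdot10/8=10$. Hardy's inequality on a four-dimensional cone then gives
$$\int|\nabla\nu|^2\ge11\int R^{-2}|\nu|^2 .$$
The metric $Ag_h+Bg_v$ has scalar curvature $8/A-2B/A^2$, which here equals $1-\frac1{88}$. By the Gauss equation, $R^2|\mathrm{II}|^2=5+\frac1{88}$. Since $2(5+\frac1{88})<11$, formula (2.1) yields
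$$Q\ge c\int\big(|\nabla\nu|^2+R^{-2}|\nu|^2\big)$$
on $\mathcal C_1$. The same estimate holds on $M$ outside a large ball, because $M$ converges smoothly and equivariantly to $\mathcal C_1$ under rescaling. Lemma 2.1(b) proves the first claim.

On $\mathcal C_2$, let $\nu_0$ be the equivariant unit normal in the $r\rho_2$-plane. By (2.1) and homogeneity,
$$Q(\chi\nu_0)=\int|\nabla\chi|^2-qR^{-2}\chi^2$$
for a constant $q$. The radial Jacobi fields are $R^{1+\mu}\nu_0$, with $\mu$ as in (3.3). Hence $q=3-9/144=47/16$.

Let $Y$ be the pullback to $S^3$ of the icosahedral harmonic of degree $6$ on $S^2$. By (3.2), its eigenvalue on the link is $12\cdot14/96=7/4$. Now
$$q-\tfrac74=\tfrac{19}{16}>1 .$$
By the sharpness of Hardy's constant, $Q(\chi_0(R)Y\nu_0)<0$ for some $\chi_0$ supported in an annulus. Rescaling gives infinitely many such fields with disjoint supports, all in $\mathcal W$. ∎

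*Proof of Theorem C.* Let $N_0$ be the index of $M$ on $\mathcal W$. The blow-downs of $U$ converge to $\mathcal C_2$. By Lemma 3.2 we can fix $\Lambda$ so that $U_1$ has $N_0+1$ negative directions in $\mathcal W$, supported away from the origin. By Proposition 3.1(c), the same holds for $u^i_1$ when $i$ is large.

On the other hand, $u^i_0$ has index at most $N_0$ on $\mathcal W$. By Lemma 2.1(a), only finitely many of the pieces $M\cap\{r\le r_i\}$ are degenerate on $\mathcal W$. So Proposition 2.2, with $E=0$, applies to the path $u^i_s$ for large $i$.

We obtain an $s$ and a solution with the boundary values of $U_s$ that is $K$-equivariant but not $G$-equivariant. These boundary values are a linear combination of $h_1$ and $h_2$, hence polynomial. The icosahedral group is a maximal closed subgroup of $SO(3)$, so the orbit of this solution is three-dimensional. This proves assertion 1.

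The solutions $u^j_s$, for all large $j$, give assertion 2. Finally, $U_s$ is Lipschitz and solves (1.1) weakly across the origin, since a point is removable for bounded fluxes. Its tangent cone there is $\mathcal C_1$, which is not a plane. This proves assertion 3. ∎

## 4. Appendix

### 4.1. Proof of Proposition 2.3

**Step 1. Linear theory.** Put $\Delta_\tau=\partial_1^2+(1+|\tau|^2)^{-1}\partial_2^2$. For $|\beta|<1$, this operator with zero boundary values is an isomorphism from $C^{2,\alpha}_\beta$ to $C^{0,\alpha}_{\beta-2}$. After a linear change of variables, this follows from Schauder estimates and the barriers
$$|\zeta+i|^\beta\cos\big(\kappa(\arg(\zeta+i)-\pi/2)\big),\qquad \zeta=\xi_1+i\xi_2,\quad |\beta|<\kappa<1 .$$

Let $v$ be admissible. The second and first order coefficients of $L_v-\Delta_\tau$ are $O(|\xi|^{-3/2})$ and $O(|\xi|^{-5/2})$ respectively. This has two consequences.

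First, a bounded Jacobi field $w$ with zero boundary values has $\Delta_\tau w\in C^{0,\alpha}_{-7/2}$. Hence $w\in C^{2,\alpha}_{-1/2}$, and $w$ has finite energy.

Second, all operators $L$ on the segment from $\Delta_\tau$ to $L_v$ satisfy
$$\|w\|_{C^{2,\alpha}_{-1/2}}\le C\Big(\|Lw\|_{C^{0,\alpha}_{-5/2}}+\sup_{|\xi|\le R_0}|w|\Big)$$
for a fixed $R_0$. So $L_v$ is Fredholm of index zero between these spaces.

Thus $v$ is nondegenerate exactly when $L_v$ is an isomorphism. By the implicit function theorem, a nondegenerate solution persists, and stays nondegenerate, under small changes of $\tau$ and of its boundary values in $C^{2,\alpha}_{-1/2}(\mathbb R)$.

**Step 2. Removing degeneracy.** Call a solution on $\overline{\mathbb H}$ *tame* if $|D^jv|\le C_j(1+|\xi|)^{-1-j}$ for all $j$. We claim that every tame solution is a limit in $C^{2,\alpha}_{-1/2}$ of nondegenerate solutions with boundary values in $C_c^\infty$.

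Since $Dv\to0$ at infinity, Lemma 2.1(b) shows that the index is finite. By Lemma 2.1(a), the translates $v(\xi_1,\xi_2+t)$ are nondegenerate for all but finitely many $t>0$. They tend to $v$ as $t\to0$. Their boundary values can be cut off with an arbitrarily small error in $C^{2,\alpha}_{-1/2}$. Step 1 proves the claim.

**Step 3. An unstable solution.** We use a variant of Osserman's representation of minimal graphs in $\mathbb R^4$ [Os]. For $\zeta=p+iq$, $0<\theta<1$ and $N\in\mathbb N$, put
$$k=\Big(1-\frac{i\zeta}N\Big)^{-1},\qquad h=\theta k^4,\qquad \ell=\Big(\frac{1-i\zeta/(2N)}{1-i\zeta/N}\Big)^{2N}.$$
Given $T$ and $\theta$, we have $\sup|h|<1$ on $\{q\ge-T\}$ for large $N$. On this half-plane, define holomorphic functions vanishing at infinity by
$$\Phi_0'=\frac h{1-h},\qquad \Phi_1'=\frac{i\sqrt\theta\,k^2\ell}{1-h},\qquad \Phi_2'=\frac{i\sqrt\theta\,k^2}{\ell(1-h)} .$$
The harmonic map
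$$X=\big(\operatorname{Re}(\zeta+2\Phi_0),\ q,\ \Phi_1+\overline{\Phi_2}\big)\in\mathbb R^2\times\mathbb C$$
is conformal, because $\Phi_0'(1+\Phi_0')+\Phi_1'\Phi_2'=0$. Moreover,
$$\partial_pX_1=\operatorname{Re}\frac{1+h}{1-h}\ge c>0 .$$
So $X$ parametrizes a minimal graph over a half-plane. The $\Phi_j$ are holomorphic at infinity, so a translate of this graph is a tame solution.

Let $N\to\infty$ and then $\theta\to1$. Then $k\to1$ and $\ell\to e^{i\zeta}$. Up to translations, $(1-\theta)X$ converges smoothly on compact sets to
$$(2p,\ 0,\ -2e^{ip}\sinh q).$$
This is the helicoid, which has a compact unstable piece. Choose $T$ so that $\{q>-T\}$ contains that piece, then $\theta$ near $1$, and then $N$ large. The resulting tame solution is unstable.

By Step 2, there is a nondegenerate unstable admissible solution $v^0$ with slope $0$ and boundary values $b_0\in C_c^\infty$.

**Step 4. A stable solution with boundary values $b_0$.** We adapt Douglas's method. Let $X_0=(p,q,0)$ on $\mathbb H$, and write $D(Y)=\frac12\int_{\mathbb H}|\nabla Y|^2$.

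Consider the continuous nondecreasing functions $\vartheta:\mathbb R\to\mathbb R$ for which $\vartheta-\mathrm{id}$ and $b_0\circ\vartheta$ have harmonic extensions $\phi$ and $\Psi$ of finite energy. Minimize
$$\mathcal E(\vartheta)=D(\phi)+D(\Psi).$$
Finite energy forces $\vartheta$ to be onto. After a translation of the parameter, we may therefore assume $\vartheta(0)=0$. The Courant–Lebesgue lemma and monotonicity make minimizing sequences equicontinuous. By lower semicontinuity, a minimizer $\vartheta$ exists.

Put $X=(p+\phi,q,\Psi)$. If $Y$ agrees with $X$ outside a bounded set and $Y_2=0$ on $\partial\mathbb H$, then $\int\nabla X_0\cdot\nabla(Y-X)=0$. Hence the Dirichlet integral of $X$ is stationary under compactly supported reparametrizations of $\overline{\mathbb H}$.

It follows that the Hopf differential
$$X_\zeta\cdot X_\zeta=\phi_\zeta+\phi_\zeta^2+\Psi_\zeta\cdot\Psi_\zeta$$
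extends by reflection to an entire function. It lies in $L^1+L^2$, so it vanishes. Thus $X$ is conformal and harmonic. As it maps $\partial\mathbb H$ monotonically onto a smooth curve, it is smooth up to the boundary [Hi].

Conformality gives $|X_p|=|X_q|\ge1$. On the boundary, $X_p=\vartheta'\cdot(1,0,b_0'\circ\vartheta)$, so $\vartheta'>0$.

Outside a compact interval of the boundary we have $\Psi=0$, and $X_p\cdot X_q=0$ then gives $\phi_q=0$. By reflection and finiteness of energy, $\phi$ and $\Psi$ are harmonic at infinity, where $\Psi$ vanishes. The harmonic function $1+\phi_p$ is positive on the boundary and at infinity, hence everywhere. So $X$ parametrizes the graph of a tame solution $v^1$ with boundary values $b_0$.

To see that $v^1$ is stable, let $w\in C_c^\infty(\mathbb H;\mathbb R^2)$. The conformal structure of the graph of $v^1+w$ differs from that of $X$ only on a compact set. So this graph has a conformal parametrization $Y$ over $\overline{\mathbb H}$ with $\nabla(Y-X_0)=O(|\zeta|^{-2})$. Pointwise,
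$$\tfrac12|\nabla(Y-X_0)|^2=\tfrac12|\nabla Y|^2-\det\nabla(Y_1,Y_2)+\det\nabla(Y_1-p,Y_2-q).$$
The last term integrates to zero, because $Y_2-q$ vanishes on the boundary. Therefore
$$\int_{\mathbb H}\big(\mathcal F(Dv^1+Dw)-1\big)=D(Y-X_0)\ge\mathcal E(\vartheta),$$
with equality when $w=0$. Hence $v^1$ is stable, and in particular $v^1\ne v^0$.

**Step 5. Conclusion.** By Step 2, replace $v^1$ by a nearby nondegenerate solution whose boundary values $b\in C_c^\infty$ are close to $b_0$. By Step 1, $v^0$ deforms to a nondegenerate unstable solution with boundary values $b$. The two solutions remain distinct. Step 1 then deforms both to every sufficiently small slope $\tau$. ∎

### 4.2. Proof of Proposition 2.4

Let $\|\cdot\|_{k,\beta}$ be the scale-invariant $C^{k,\alpha}$ norm on invariant maps that controls $\varrho^{\,j-\beta}|D^jw|$ for $j\le k$. The pointwise estimates below also hold for the corresponding scaled Hölder seminorms. Put
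$$V=\chi\,\varepsilon\tilde v(\xi/\varepsilon),\qquad \hat u=u+V .$$
Then $|D^jV|\le C\varepsilon^{3/2}\varrho^{-1/2-j}$ for $j\le2$.

**Step 1. The error.** Near $\mathcal O_a$, on invariant maps,
$$\mathcal M(\hat u)=A^{ij}(\xi,D\hat u)\hat u_{ij}+c(\xi,D\hat u),$$
where the coefficients are smooth and $A^{ij}(0,\cdot)=g^{ij}(\cdot)$. We have $\mathcal M(u)=0$. Where $\chi=1$, the equation for $v$ reads $A^{ij}(0,Du(0)+DV)V_{ij}=0$. It follows that
$$|\mathcal M(\hat u)|\le C(\varrho|D^2V|+|DV|)\le C\varepsilon^{3/2}\varrho^{-3/2}.$$
Where $\chi\ne1$ the error is $O(\varepsilon^{3/2})$. Hence
$$\|\mathcal M(\hat u)\|_{0,-2}\le C\varepsilon^{3/2}.\tag{4.1}$$

**Step 2. A uniform inverse.** We claim that, for small $\varepsilon$ and invariant $w$ with zero boundary values,
$$\|w\|_{2,0}\le C\|L_{\hat u}w\|_{0,-2}.\tag{4.2}$$
Suppose not. By scaled Schauder estimates, there are $\varepsilon_k\to0$ and maps $w_k$ with
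$$\sup|w_k|=|w_k(x_k)|=1,\qquad \|w_k\|_{2,0}\le C,\qquad \|L_{\hat u}w_k\|_{0,-2}\to0 .$$
Let $d_k=\operatorname{dist}(x_k,\mathcal O_a)$. After passing to a subsequence, one of three cases occurs.

*Case 1: $d_k\le C\varepsilon_k$.* Rescaling $\xi$ by $\varepsilon_k$ gives a nonzero bounded Jacobi field of $v$ with zero boundary values. This contradicts the nondegeneracy of $v$.

*Case 2: $d_k\to0$ and $d_k/\varepsilon_k\to\infty$.* Rescaling by $d_k$ gives a nonzero bounded solution of $\Delta_\tau w=0$ on $\overline{\mathbb H}\setminus\{0\}$ with zero boundary values. Reflection and Liouville's theorem exclude this.

*Case 3: $d_k\ge c>0$.* We obtain a nonzero bounded invariant Jacobi field $w$ of $u$ on $\overline{\mathbb D}{}^n\setminus\mathcal O_a$ with zero boundary values. Since $\mathcal O_a$ has codimension two, there are cutoffs $\chi_j\to1$ vanishing near it with $\int|D\chi_j|^2\to0$. By (2.2) and Gårding's inequality, $\chi_jw$ is bounded in $H^1_0$. So $w\in H^1_0$, and the same cutoffs show that $w$ is a weak Jacobi field on the whole ball. This contradicts the nondegeneracy of $u$.

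Thus (4.2) holds. Since $L_{\hat u}$ has Fredholm index zero, it is invertible with uniformly bounded inverse.

**Step 3. The nonlinear problem.** We have $\varrho\ge\varepsilon$ and $|D^2\hat u|\le C/\varrho$. Hence, for $\|w\|_{2,0}\le\varepsilon$,
$$\|(L_{\hat u+w}-L_{\hat u})w'\|_{0,-2}\le C\varepsilon^{-1}\|w\|_{2,0}\|w'\|_{2,0}.$$
With (4.1) and (4.2), the contraction principle solves $\mathcal M(\hat u+w)=0$ in a ball $\|w\|_{2,0}\le C\varepsilon^{3/2}$. At this solution, the linearization differs from $L_{\hat u}$ by $O(\varepsilon^{1/2})$ in operator norm. So it is still invertible. ∎

### 4.3. Proof of Proposition 3.1

The eigenvalues of the autonomous system at $O$ are $3,15,-7,-19$. At $P_1$ they are
$$-2\pm i\omega\quad(\omega=\sqrt5/2),\qquad \mu_\pm=-2\pm\sqrt{37}.$$
The pair $\mu_\pm$ belongs to the $(\varphi_2,\psi_2)$-plane.

Orbits in the two-dimensional unstable manifold $W^u(O)$ give solutions that are smooth at the origin. They depend continuously on the orbit in $C^{2,\alpha}$, since $(\varphi,\psi)$ decays faster than $e^{2t}$ as $t\to-\infty$. Their equivariant Jacobi fields that are regular at the origin correspond to the tangent vectors of $W^u(O)$.

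**Step 1. The orbit from $P_1$ to $P_2$.** Let $U$ be the branch of the unstable curve of $P_1$ on which $\varphi_2>0$. The curve $Z=(r,\rho_1,\rho_2)$ is a geodesic of the metric $W^2|dZ|^2$. With the parametrization $|\dot Z|=W$, it satisfies $\ddot Z=W\nabla W$. That is,
$$\ddot r=W\,\partial_rW>0,\qquad \ddot\rho_j=2a_jrW\rho_j.\tag{4.3}$$
All three coordinates are initially positive and increasing, so they remain so. In particular, $Z$ remains a graph over $r$.

The quantity $\rho_1\dot\rho_2-\rho_2\dot\rho_1$ starts from $0$ and increases, because $a_2>a_1$. So $\rho_2/\rho_1$ has positive derivative, and
$$\psi\ne0\quad\text{everywhere along }U.\tag{4.4}$$

Write $Z=e^\lambda\mathbf e$ with $|\mathbf e|=1$. Let a prime denote the derivative with respect to the arclength of $d\lambda^2+|d\mathbf e|^2$. Since $W$ is homogeneous of degree $3$, the geodesic equation gives
$$\Theta:=W(\mathbf e)\lambda',\qquad \Theta'=4W(\mathbf e)|\mathbf e'|^2 .$$
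So $\Theta$ increases strictly from its value at $P_1$, which is $16/\sqrt{11}$. Consequently $\mathbf e$ stays in a compact subset of $\{r>0\}$, and $\lambda'$ is bounded below by a positive constant. Thus $U$ is defined for all $r$.

By LaSalle's principle, the limit set consists of equilibria with $\Theta>16/\sqrt{11}$. As $\Theta=1$ at $O$, the limit is $P_2$.

**Step 2. Linear coordinates.** We use Belitskii's theorem [Be]. It states that a smooth vector field is $C^1$-conjugate to its linear part near a hyperbolic zero, provided its eigenvalues satisfy
$$\operatorname{Re}\lambda_i\ne\operatorname{Re}\lambda_j+\operatorname{Re}\lambda_k\quad\text{whenever}\quad \operatorname{Re}\lambda_j<0<\operatorname{Re}\lambda_k .$$
At $P_1$ these sums are $\sqrt{37}-4$ and $-4$, so the theorem applies.

We obtain $C^1$ coordinates $(z,\sigma,\beta)\in\mathbb C\times\mathbb R\times\mathbb R$, on a box containing $\{0\}\times[-2,2]\times\{0\}$, in which
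$$z_t=(-2+i\omega)z,\qquad \sigma_t=\mu_+\sigma,\qquad \beta_t=\mu_-\beta .$$
Normalize $U$ to pass through $(0,1,0)$ at $t=0$.

Let $U_s$ be the solution passing through $(0,s,0)$ at $t=-\log\Lambda$. This gives (a). Let $\Pi(z,\sigma,\beta)\in\mathbb R^2$ be the value of $\varphi$ after flowing for time $\log\Lambda$. This $C^1$ map is defined near the segment $\{(0,s,0):0\le s\le1\}$. It records boundary values on the unit sphere.

At $(0,s,0)$ put
$$J_s=\partial_\sigma\Pi,\qquad \ell_s(z)=\det\big(J_s,\ (\partial_z\Pi)z\big),$$
where $\partial_z\Pi$ is the real differential in the $z$-plane. We claim that $J_s\ne0$ and $\ell_s\not\equiv0$.

For $s>0$, the vector $\mu_+sJ_s$ is the value of $\psi$ at $t=0$, which is nonzero by (4.4). For $s=0$, the vector $J_0$ is the $\varphi$-component of an eigenvector for $\mu_+$, which is also nonzero.

Next, the linearized Euler–Lagrange equation preserves its symplectic form $\Omega$. In the coordinates $(\varphi,\psi)$, this form is $e^{4t}$ times a bounded form. As $t\to-\infty$, the linearized solution generated by $\partial_\sigma$ is $O(e^{\mu_+t})$, and those generated by the $z$-plane are $O(e^{-2t})$. So the first is $\Omega$-orthogonal to the three-dimensional space that they span together.

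If $\ell_s\equiv0$, this space projects at $t=0$ onto the line $\mathbb RJ_s$. It then contains the Lagrangian plane $\{\delta\varphi=0\}$. Orthogonality to that plane forces $J_s=0$, a contradiction. This proves the claim.

**Step 3. The regular orbits near $P_1$.** Choose a smooth curve $\Gamma(c)$ in $W^u(O)$ such that $\Gamma(0)\in\gamma$ lies in the box and $\Gamma'(0)$ is a nonzero vector in the $(\varphi_2,\psi_2)$-plane. Write $\Gamma(c)=(z(c),\sigma(c),\beta(c))$.

We have $\sigma(0)=0$. Also $z_0:=z(0)\ne0$, since $\gamma$ approaches $P_1$ at the rate $e^{-2t}$.

Furthermore, $\sigma'(0)\ne0$. Indeed, the variation of $\rho_2$ solves the linear equation in (4.3) and behaves like a nonzero multiple of $r^{16}$ at the origin. So its modulus increases. If $\sigma'(0)$ were zero, it would instead be $O(r^{-1})$ at infinity.

Flow $\Gamma$ for a large time $T$, and use the resulting $\sigma$-coordinate as a parameter in place of $c$. Then $c$ and its first derivatives in $(T,\sigma)$ are $O(e^{-\mu_+T})$. We obtain a piece $S(T,\sigma)$ of $W^u(O)$ such that, uniformly for $|\sigma|\le2$,
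$$\begin{aligned}
S&=(0,\sigma,0)+e^{-2T}\big[(e^{i\omega T}z_0,0,0)+o(1)\big],\\
\partial_TS&=e^{-2T}\big[((-2+i\omega)e^{i\omega T}z_0,0,0)+o(1)\big],\\
\partial_\sigma S&=(0,1,0)+o(1).
\end{aligned}$$

**Step 4. Matching the boundary values.** We solve
$$\Pi(S(T,\sigma))=\Pi(0,s,0).$$
The component of this equation along $J_s$ has a unique solution $\sigma=s+O(e^{-2T})$ near $s$. It is continuous in $(T,s)$ and has $\partial_T\sigma=O(e^{-2T})$.

Substitute it, and take the determinant of the equation with $J_s$. After multiplication by $e^{2T}$, what remains is
$$\ell_s(e^{i\omega T}z_0)+o(1)=0 .$$
The error is $o(1)$ together with its $T$-derivative, uniformly in $s$. By Step 2,
$$\ell_s(e^{i\omega T}z_0)=\kappa(s)\sin(\omega T+\delta(s))$$
with continuous functions $\kappa>0$ and $\delta$. So for each large integer $i$ there is a unique root $T_i(s)$ with $\omega T_i(s)+\delta(s)=i\pi+o(1)$. This root is simple and depends continuously on $s$.

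Let $u^i_s$ be the solution whose orbit passes through the corresponding point of $S$ at $t=-\log\Lambda$. It has the boundary values of $U_s$. Since the root is simple, $\Pi\circ S$ has invertible differential there. This says exactly that $u^i_s$ is $G$-nondegenerate, and (b) follows.

The corresponding points of $S$ are distinct and tend to $(0,s,0)$, which gives (c).

For $s=0$, the component $\rho_2$ vanishes at $r=1$, hence everywhere by (4.3). So $c=0$ and the orbit is $\gamma$. Since $T_i(0)\to\infty$, we obtain (d). ∎
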